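\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\hM}{\hat{\mathcal{M}}}

\begin{document}

\title[A short proof of process level moderate deviations]
{A short proof of process level moderate deviations for stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, Secondary 60D05, 60G55}

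\begin{abstract}
Eichelsbacher and Schreiber proved a moderate deviation principle for
the empirical field of a Poisson point process marked by a stabilizing
functional, with the specific information as rate function. We give a
short, self-contained proof of this theorem. Tiling a torus by cubes
shows that the variance density of a local function is at most its
variance times the volume of a cube on which it depends. This
inequality bounds the specific information by the rate function, and
the Cauchy--Schwarz inequality gives the reverse bound. The same
inequality, summed over doubling volumes, takes care of the marks.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Terminology}
Let $\Sigma$ be the set of locally finite subsets of $\R^d$, and let
$\F_A$ be the $\sigma$-field generated by the numbers of points in
bounded Borel subsets of $A\subseteq\R^d$. Write
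$\theta_x\sigma:=\sigma-x$. We fix a Poisson point process $\PP$ of
constant intensity $\tau>0$, with law $\Pi$. For functions on $\Sigma$,
the symbols $\E$, $\Var$, $\Cov$ and $\|\cdot\|_2$ refer to $\Pi$.

Let $\xi:\R^d\times\Sigma\to\R$ be measurable and translation invariant,
with $\xi(x,\sigma)=\xi(x,\sigma\cup\{x\})$. Its \emph{radius of
stabilization} $R(x,\sigma)$ is the infimum of those $r$ for which
$\xi(x,\sigma')=\xi(x,\sigma)$ whenever $\sigma'$ agrees with $\sigma$
in the ball $B_r(x)$. (A functional given only on finite configurations
is extended as in \cite{ES}: by its stabilized value where there is one,
and by $0$ elsewhere.) Our standing assumption is exponential
stabilization.

\medskip
{\bf (E)} For some $c>0$ and all large $r$,
$\Prob(R(x,\PP)>r)\le e^{-cr}$.
\medskip

Attaching the mark $\xi(x,\sigma)$ to every $x\in\sigma$ gives the marked
configuration $\xi[\sigma]$. The map $\sigma\mapsto\xi[\sigma]$ is a
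bijection of $\Sigma$ onto $\xi[\Sigma]$ that commutes with shifts, and
we use it to identify the two sets. What distinguishes them is the
meaning of locality. Let $\hF_A\supseteq\F_A$ be the $\sigma$-field
generated by the points in $A$ together with their marks. Denote by
$\B$, respectively $\hB$, the space of bounded functions that are
$\F_A$-measurable, respectively $\hF_A$-measurable, for some bounded
$A$. Thus $\B\subseteq\hB$.

A \emph{local measure} on $\Sigma$ is a consistent family of finite
signed measures on the $\sigma$-fields $\F_A$, $A$ bounded. Let $\M$ be
the space of translation invariant local measures of total mass $0$.
Define $\hM$ in the same way from the $\sigma$-fields $\hF_A$, and give
it the weak topology generated by the maps
$\hat\Theta\mapsto\langle\Phi,\hat\Theta\rangle:=\int\Phi\,d\hat\Theta$,
$\Phi\in\hB$. This is the space
$(\M^{0,\theta}_{loc}(\xi[\Sigma]),\hat{\mathcal T}^\xi)$ of \cite{ES}.

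Let $Q_\la:=[-\la^{1/d}/2,\la^{1/d}/2)^d$, and let $\B_\la$ consist of
the bounded $\F_{Q_\la}$-measurable functions. Write $\Per_\la\sigma$
for the periodic extension of $\sigma\cap Q_\la$, and put
\[
 \PP_\la:=\Per_\la\PP,\qquad
 \Phi_\la:=\Phi\circ\Per_\la\in\B_\la\quad(\Phi\in\hB).
\]
The \emph{empirical point field} and its centered version are given by
\[
 \langle\Phi,\Psi^\xi_\la\rangle
 :=\frac1\la\int_{Q_\la}\Phi(\theta_x\PP_\la)\,dx,
 \qquad
 \bar\Psi^\xi_\la:=\Psi^\xi_\la-\E\Psi^\xi_\la .
\]
By periodicity $\Psi^\xi_\la$ is translation invariant, so
$\bar\Psi^\xi_\la\in\hM$.

For $\Theta\in\M$ let $\rho_\la$ be the density of $\Theta$ with respect
to $\Pi$ on $\F_{Q_\la}$. The \emph{specific information} of $\Theta$ is
\begin{equation}\label{defI}
 I(\Theta|\Pi):=\lim_{\la\to\infty}I_\la(\Theta),\qquad
 I_\la(\Theta):=\frac{\|\rho_\la\|_2^2}{2\la},
\end{equation}
where $I_\la(\Theta):=+\infty$ if there is no density. The image
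$\xi[\Theta]$ of $\Theta$ under marking has to be taken as an infinite
volume limit, since $\Theta$ only integrates functions in $\B$:
\begin{equation}\label{lift}
 \langle\Phi,\xi[\Theta]\rangle
 :=\lim_{\la\to\infty}\langle\Phi_\la,\Theta\rangle,
 \qquad\Phi\in\hB,
\end{equation}
provided these limits exist. For $F\in\B$ we have $F_\la=F$ when $\la$
is large, so $\xi[\Theta]$ agrees with $\Theta$ on $\B$ and determines
it. Theorem \ref{VP} below shows that the limit (\ref{defI}) always
exists, and that (\ref{lift}) defines an element of $\hM$ whenever
$I(\Theta|\Pi)<\infty$. In \cite{ES} the definition of $\xi[\Theta]$ is
left implicit. Remark \ref{same} checks that (\ref{lift}) agrees with
the formula by which it is evaluated there.

\subsection{The process level moderate deviation principle}
Define seminorms on $\hB$ by
\begin{equation}\label{defv}
 v_\la(\Phi):=\big(\la\Var\langle\Phi,\Psi^\xi_\la\rangle\big)^{1/2},
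 \qquad v(\Phi):=\lim_{\la\to\infty}v_\la(\Phi).
\end{equation}
The limit exists and is finite by Lemma \ref{marks}. Its square is the
\emph{variance density}, denoted $V[\xi;\Phi]$ in \cite{ES}. Fix
$\alpha_\la\to\infty$ with $\alpha_\la\la^{-1/2}\to0$. The second
hypothesis concerns Laplace transforms.

\medskip
{\bf (L)} For every $\Phi\in\hB$,
\[
 \lim_{\la\to\infty}\alpha_\la^{-2}\log\E\exp\big(\alpha_\la\la^{1/2}
 \langle\Phi,\bar\Psi^\xi_\la\rangle\big)=\tfrac12v(\Phi)^2 .
\]

Random elements $Y_\la$ of a topological space satisfy the
\emph{moderate deviation principle} (MDP) with speed $\alpha_\la^2$ and
good rate function $J$ if the sets $\{J\le L\}$, $L<\infty$, are compact
and
\begin{align*}
 \liminf_{\la\to\infty}\alpha_\la^{-2}\log\Prob(Y_\la\in G)
 &\ge-\inf_GJ\quad\text{for open }G,\\
 \limsup_{\la\to\infty}\alpha_\la^{-2}\log\Prob(Y_\la\in C)
 &\le-\inf_CJ\quad\text{for closed }C.
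\end{align*}
If an event here is not measurable, we use inner probability in the
first line and outer probability in the second.

\begin{theorem}[{Eichelsbacher and Schreiber \cite[Theorem 1]{ES}}]\label{MAIN}
Assume {\bf (E)} and {\bf (L)}. Then
$\alpha_\la^{-1}\la^{1/2}\bar\Psi^\xi_\la$ satisfies the MDP on $\hM$
with speed $\alpha_\la^2$ and good rate function
\[
 I^\xi(\hat\Theta):=
 \begin{cases}
  I(\Theta|\Pi)&\text{if }\hat\Theta=\xi[\Theta]
    \text{ for some }\Theta\in\M,\\
  +\infty&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

In \cite{ES} the functional $\xi$ is also assumed bounded, which we shall
not need. The empirical measure level MDP of that paper is a separate
result with its own hypothesis, and is not considered here.

Theorem \ref{MAIN} is a moderate deviation counterpart of the large
deviation principle for Poisson empirical fields, see Georgii and Zessin
\cite{GZ}. Moderate deviations for sums of stabilizing functionals are
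studied in \cite{BESY,ERS,Fe}, but we know of no proof of Theorem
\ref{MAIN} besides the original one. Its main task is to identify
$I^\xi$ with the Legendre transform $J$ of $v^2/2$. Eichelsbacher and
Schreiber obtain the limit (\ref{defI}) by superadditivity, and its lower
semicontinuity from a finite volume variational principle. They then
compute the Legendre transform of $I$ by building nearly optimal signed
measures from blocks, and invert it by convex duality. The variance
asymptotics, both for (\ref{defv}) and for the block measures, rest on
the methods of Baryshnikov and Yukich \cite{BY}. A further argument, with
the Riesz theorem on a compactification, addresses countable additivity.

We replace these steps by the inequality
\begin{equation}\label{key}
 v(F)\le\sqrt\ka\,\|F\|_2,\qquad F\in\B_\ka .
\end{equation}
It implies that a linear form $\ell$ with $J(\ell)<\infty$ has an $L^2$
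density on each $\F_{Q_\ka}$, of squared norm at most $2\ka J(\ell)$.
This gives countable additivity and the bound $I\le J$ together, and no
optimizer has to be constructed. Apart from elementary analysis and
measure theory, the proof quotes only the Mecke formula and the finite
dimensional G\"artner--Ellis theorem.

Several ingredients are borrowed. The passage from finite to infinite
dimension in Section \ref{PROOF} is the projective limit argument of
Dawson and G\"artner \cite{DG}, see \cite[Section 4.6]{DZ}, which
\cite{ES} also uses. The bound $J\le I$ is a version of the first half
of the proof of \cite[Theorem 3]{ES}. The proof of (\ref{key}) uses
Hoeffding's device of writing a dependent sum as an average of
independent sums \cite[Section 5]{Ho}, see also \cite{Ja}. Approximation
by finite range functionals is standard in stabilization theory.
Finally, Theorem \ref{VP} has a relative in quantum spin systems: Doyon
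\cite[Theorem 5.7]{Do}, building on work of Prosen, identifies the linear
forms defined by observables whose variance grows at most like the volume
with the Hilbert space of the variance density.

\section{Examples}

\subsection{Geometric functionals}
In \cite[Section 2]{ES} the theorem is applied to random sequential
packing, birth-growth models, germ-grain models and nearest neighbor
graphs, with \cite{BY,BESY} quoted for {\bf (E)} and {\bf (L)}. We add
nothing to the verification of these hypotheses. Some of the models give
the points i.i.d.\ labels, such as arrival times or radii. The proof
below applies unchanged to labelled points.

\subsection{Marks not determined by positions}
The following example shows that the second case in the definition of
$I^\xi$ can occur. Take $d=1$, and let $n$ be the least positive integer
with $x+n\notin\sigma$. Put $\xi(x,\sigma):=1$ if $n$ exists and
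$x+n+1\in\sigma$, and $\xi(x,\sigma):=0$ otherwise. Then $R(x,\PP)\le2$
almost surely. Let $U$ be uniform on $[0,1)$. All marks of $\Z+U$ are
$0$. In a fixed bounded set, $(\Z\setminus\{N\})+U$ has the same points
for all large $N$, but all its marks there are $1$. The difference of the
two resulting local measures is a nonzero element of $\hM$ that vanishes
on $\B$. It is therefore not of the form $\xi[\Theta]$.

\section{Proof of Theorem \ref{MAIN}}\label{PROOF}

Let $\hB'$ be the space of all linear forms on $\hB$, with the topology
of pointwise convergence. It contains $\hM$ as a topological subspace.
Put
\[
 J(\ell):=\sup_{\Phi\in\hB}\big(\ell(\Phi)-\tfrac12v(\Phi)^2\big),
 \qquad\ell\in\hB'.
\]
Optimizing over the multiples of each $\Phi$ shows that, for $a\ge0$,
\begin{equation}\label{level}
 J(\ell)\le a^2/2\quad\Longleftrightarrow\quad
 |\ell(\Phi)|\le a\,v(\Phi)\ \text{ for all }\Phi\in\hB.
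\end{equation}
Hence $K_a:=\{J\le a^2/2\}$ is compact, by Tychonoff's theorem. Theorem
\ref{VP} below states that $K_a\subseteq\hM$ and that $J=I^\xi$ on $\hM$.
It remains to prove the two bounds for
$Y_\la:=\alpha_\la^{-1}\la^{1/2}\bar\Psi^\xi_\la$ with rate function $J$.

We recall the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. If
$Z_\la$ are random vectors in $\R^k$ and
$\alpha_\la^{-2}\log\E\exp(\alpha_\la^2\,t\cdot Z_\la)$ converges to a
finite differentiable function of $t\in\R^k$, then $Z_\la$ satisfies the
MDP with speed $\alpha_\la^2$, the rate function being the Legendre
transform of the limit. Now $v^2$ is a quadratic form, as a limit of
quadratic forms. So by {\bf (L)}, for every finite dimensional subspace
$E\subseteq\hB$, the restrictions $Y_\la|_E$ satisfy the MDP on the dual
$E'$ with rate function
\[
 J_E(u):=\sup_{\Phi\in E}\big(u(\Phi)-\tfrac12v(\Phi)^2\big).
\]

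Let $G\subseteq\hM$ be open and $\ell\in G$. For some $E$ and some open
$W\subseteq E'$ containing $\ell|_E$, the event $Y_\la|_E\in W$ implies
$Y_\la\in G$. Since $J_E(\ell|_E)\le J(\ell)$, the lower bound follows.

Let $C\subseteq\hM$ be closed. We may assume $\inf_CJ>0$. Take $a\ge0$
with $a^2/2<\inf_CJ$. The compact set $K_a\subseteq\hM$ misses $C$, hence
so does its sum with some neighborhood of $0$ in $\hM$. Thus for some $E$
and some open neighborhood $W$ of $0$ in $E'$, the set $C|_E$ misses the
open set $O:=K_a|_E+W$. By (\ref{level}), its analogue on $E$, and the
Hahn--Banach theorem, $K_a|_E=\{J_E\le a^2/2\}$. So $Y_\la\in C$ forces
$Y_\la|_E$ into the closed set $E'\setminus O$, on which $J_E>a^2/2$.
The finite dimensional upper bound and the arbitrary choice of $a$
finish the proof. \qed

\section{Properties of the variance density and the specific information}

Condition {\bf (L)} is not used in this section.

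\subsection{The tiling inequality}

\begin{lemma}\label{tiling}
Let $F\in\B_\ka$. Then $v(F)$ exists and satisfies \textup{(\ref{key})}.
Moreover,
\begin{gather}
 v_\la(F)\le(2^d\ka)^{1/2}\|F\|_2\quad\text{for all }\la\ge\ka,
 \label{unif}\\
 v(F)^2=\lim_{\la\to\infty}\frac1\la\Var\int_{Q_\la}F\circ\theta_x\,dx.
 \label{free}
\end{gather}
\end{lemma}

\begin{proof}
Let $\la\ge\ka$, and view $\PP_\la$ as a Poisson process on the torus
$\R^d/\la^{1/d}\Z^d$. The variables $X_x:=F(\theta_x\PP_\la)$ form a
stationary field on the torus. Each $X_x$ has the law of $F(\PP)$ and
depends only on the points in $x+Q_\ka$.

Suppose first that $\la=n^d\ka$ with $n$ an integer, and partition
$Q_\la$ into $n^d$ cubes $z_i+Q_\ka$. Then
\[
 \int_{Q_\la}X_x\,dx=\int_{Q_\ka}\sum_iX_{x+z_i}\,dx .
\]
For fixed $x$ the cubes $x+z_i+Q_\ka$ are disjoint on the torus. The
summands are therefore independent, and their sum has standard deviation
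at most $n^{d/2}\|F\|_2$. By Minkowski's inequality the integral has
standard deviation at most $\ka n^{d/2}\|F\|_2=\sqrt{\la\ka}\,\|F\|_2$.
That is,
\begin{equation}\label{exact}
 v_\la(F)\le\sqrt\ka\,\|F\|_2\qquad\text{if }\la=n^d\ka .
\end{equation}
For general $\la\ge\ka$ take $n:=\lfloor(\la/\ka)^{1/d}\rfloor$ and apply
(\ref{exact}) with $\ka$ replaced by $\la/n^d\in[\ka,2^d\ka]$. This gives
(\ref{unif}).

The bounded function $g(x):=\Cov(F,F\circ\theta_x)$ vanishes for
$|x|_\infty\ge\ka^{1/d}$. If $\la\ge3^d\ka$, then
\begin{equation}\label{cov}
 \Cov(X_0,X_x)=g(x),\qquad x\in Q_\la .
\end{equation}
Indeed, for $|x|_\infty<\ka^{1/d}$ the cubes $Q_\ka$ and $x+Q_\ka$ lie in
$Q_\la$, where $\PP_\la$ agrees with $\PP$. For the other $x\in Q_\la$
they are disjoint on the torus, and both sides vanish. Hence
$v_\la(F)^2=\int g$ for all $\la\ge3^d\ka$. So $v(F)$ exists, and
(\ref{exact}) gives (\ref{key}). Finally, the expression under the limit
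in (\ref{free}) equals $\int g(x)\,\la^{-1}|Q_\la\cap(x+Q_\la)|\,dx$,
which tends to $\int g$.
\end{proof}

\subsection{Approximation by unmarked functions}

\begin{lemma}\label{marks}
For each bounded Borel set $A$ there is a constant $C_A$ such that, for
all $\hF_A$-measurable $\Phi$ with $|\Phi|\le1$,
\begin{equation}\label{approx}
 v_\la(\Phi-\Phi_\ka)\le C_A\,\ka^{-1/2},\qquad\la\ge\ka>0.
\end{equation}
The limit $v$ exists and is finite on $\hB$, and \textup{(\ref{approx})}
also holds with $v$ in place of $v_\la$.
\end{lemma}

\begin{proof}
Let $t$ be so large that $A+B_{t^{1/d}/3}(0)\subseteq Q_t$. Then $\PP$
and $\PP_t$ have the same marked points in $A$, unless some
$x\in\PP\cap A$ has $R(x,\PP)>t^{1/d}/4$. The Mecke formula
\cite[Theorem 4.1]{LP} states that
$\E\sum_{x\in\PP}f(x,\PP)=\tau\int\E f(x,\PP\cup\{x\})\,dx$ for
measurable $f\ge0$. Together with {\bf (E)} it gives
$\Pi(\Phi\ne\Phi_t)\le\tau|A|\exp(-ct^{1/d}/4)$ for large $t$. Since
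$|\Phi-\Phi_t|\le2$, there is a constant $c_A$, independent of $\Phi$,
with
\begin{equation}\label{L2}
 \|\Phi-\Phi_t\|_2\le c_A/t\qquad\text{for all }t>0.
\end{equation}

For $t<\la$ put $t':=\min(2t,\la)$. As $\Phi_{t'}-\Phi_t\in\B_{t'}$,
(\ref{unif}) and (\ref{L2}) yield
\[
 v_\la(\Phi_{t'}-\Phi_t)\le(2^{d+1}t)^{1/2}\cdot2c_A/t
 =2^{(d+3)/2}c_A\,t^{-1/2}.
\]
Summing over those $t=\ka,2\ka,4\ka,\dots$ that are less than $\la$, we
get $v_\la(\Phi_\la-\Phi_\ka)\le C_A\ka^{-1/2}$. This is (\ref{approx}),
because $\Phi$ and $\Phi_\la$ agree on the periodic configurations
$\theta_x\PP_\la$.

By (\ref{approx}) and Lemma \ref{tiling}, the upper and lower limits of
$v_\la(\Phi)$ both lie within $C_A\ka^{-1/2}$ of $v(\Phi_\ka)<\infty$.
Since $\ka$ is arbitrary, they coincide. The last assertion follows on
letting $\la\to\infty$ in (\ref{approx}).
\end{proof}

\subsection{The variational principle}

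\begin{theorem}\label{VP}
For every $\Theta\in\M$ the limit $I(\Theta|\Pi)$ exists in $[0,\infty]$.
If it is finite, then $\xi[\Theta]$ exists, belongs to $\hM$, and
\[
 J(\xi[\Theta])=I(\Theta|\Pi).
\]
Every $\ell\in\hB'$ that does not arise in this way has
$J(\ell)=+\infty$.
\end{theorem}

\begin{proof}
Since $\Psi^\xi_\la$ is a translation invariant probability measure,
$v(1)=0$ and $v(\Phi-\Phi\circ\theta_x)=0$. By (\ref{level}), therefore,
\begin{equation}\label{inv}
 J(\ell)<\infty\quad\Longrightarrow\quad
 \ell(1)=0\ \text{ and $\ell$ is translation invariant.}
\end{equation}

\emph{Step 1: $I\le J$.} Let $J(\ell)=a^2/2<\infty$. By (\ref{level}) and
(\ref{key}),
\[
 |\ell(F)|\le a\sqrt\la\,\|F\|_2,\qquad F\in\B_\la .
\]
So there is an $\F_{Q_\la}$-measurable $\rho_\la$ with
$\|\rho_\la\|_2\le a\sqrt\la$ and $\ell(F)=\E[F\rho_\la]$ on $\B_\la$. In
view of (\ref{inv}), the restriction of $\ell$ to $\B$ is thus an element
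$\Theta$ of $\M$, and
\begin{equation}\label{one}
 \sup_\la I_\la(\Theta)\le J(\ell).
\end{equation}
Moreover $\ell=\xi[\Theta]$, because Lemma \ref{marks} gives
\[
 |\ell(\Phi)-\langle\Phi_\la,\Theta\rangle|
 \le a\,v(\Phi-\Phi_\la)\longrightarrow0,\qquad\Phi\in\hB.
\]

\emph{Step 2: $J\le I$.} Now let $\Theta\in\M$ satisfy
$\liminf_\la I_\la(\Theta)=a^2/2<\infty$, so that all its densities
$\rho_\la$ exist. For $F\in\B_\ka$ the function
$S_\la:=\int_{Q_\la}F\circ\theta_x\,dx$ belongs to $\B_{\la'}$, where
$\la':=(\la^{1/d}+\ka^{1/d})^d$. As $\Theta$ is translation invariant and
has mass $0$, Fubini's theorem and the Cauchy--Schwarz inequality give
\[
 \la\,|\langle F,\Theta\rangle|
 =|\langle S_\la-\E S_\la,\Theta\rangle|
 \le(\Var S_\la)^{1/2}\,\|\rho_{\la'}\|_2
\]
whenever the last norm is finite. Divide by $\la$, and let $\la\to\infty$
along a sequence with $I_{\la'}(\Theta)\to a^2/2$. Since $\la'/\la\to1$,
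(\ref{free}) yields
\begin{equation}\label{CS}
 |\langle F,\Theta\rangle|\le a\,v(F),\qquad F\in\B .
\end{equation}
By (\ref{CS}) and Lemma \ref{marks}, every $\hF_A$-measurable $\Phi$ with
$|\Phi|\le1$ satisfies
\[
 |\langle\Phi_\la-\Phi_\ka,\Theta\rangle|
 \le aC_A(\la^{-1/2}+\ka^{-1/2}).
\]
In other words, the signed measures $\Theta\circ\Per_\la^{-1}$ are Cauchy
in total variation on $\hF_A$ for each bounded $A$. Hence (\ref{lift})
defines a local measure $\xi[\Theta]$. Taking $F=\Phi_\la$ in (\ref{CS})
and letting $\la\to\infty$, we obtain
$|\langle\Phi,\xi[\Theta]\rangle|\le a\,v(\Phi)$ on $\hB$. By
(\ref{level}),
\begin{equation}\label{two}
 J(\xi[\Theta])\le\liminf_{\la\to\infty}I_\la(\Theta),
\end{equation}
and $\xi[\Theta]\in\hM$ by (\ref{inv}).

\emph{Conclusion.} If $\liminf_\la I_\la(\Theta)=\infty$, the limit
(\ref{defI}) is $+\infty$. Otherwise Step 2 applies, and so does Step 1
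with $\ell=\xi[\Theta]$, whose restriction to $\B$ is $\Theta$. Then
(\ref{one}) and (\ref{two}) show that the limit exists and equals
$J(\xi[\Theta])$. The last assertion of the theorem is contained in
Step 1.
\end{proof}

The proof of Theorem \ref{MAIN} is now complete. We end with two remarks
on its statement.

\begin{remark}\label{same}
Let $I(\Theta|\Pi)=a^2/2<\infty$. In the proof of \cite[Theorem 3]{ES},
$\langle\Phi,\xi[\Theta]\rangle$ is evaluated by integrating the
empirical field against $\Theta$, that is, as the limit of
$\ell_\la(\Phi):=\E[\rho_\la\langle\Phi,\Psi^\xi_\la\rangle]$. This agrees
with (\ref{lift}). Indeed, $\E\rho_\la=0$ and (\ref{one}) give
$|\ell_\la|\le a\,v_\la$, so by Lemma \ref{marks} it suffices to show
that $\ell_\la(F)\to\langle F,\Theta\rangle$ for $F\in\B_\ka$. In the
notation of Lemma \ref{tiling},
$\ell_\la(F)=\la^{-1}\int_{Q_\la}\E[\rho_\la X_x]\,dx$. The integrand
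equals $\langle F,\Theta\rangle$ when $x+Q_\ka\subseteq Q_\la$. The
remaining $x$ form a set $D$ of volume $o(\la)$, and
$\Var\int_DX_x\,dx\le|D|\int|g|$ by (\ref{cov}). By the Cauchy--Schwarz
inequality they contribute at most $a(\la^{-1}|D|\int|g|)^{1/2}$, which
tends to $0$.
\end{remark}

\begin{remark}
Condition {\bf (E)} was used only for (\ref{L2}). It can be weakened to
$\Prob(R(x,\PP)>r)=O(r^{-p})$ for some $p>d$. The bound in (\ref{L2})
then becomes $c_At^{-p/(2d)}$, the bound in (\ref{approx}) becomes
$C_A\ka^{-(p-d)/(2d)}$, and the rest of the proof is the same.
\end{remark}

\end{document}
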